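\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nbd}{nbd}
\DeclareMathOperator{\minelts}{minelts}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\NC}{NC}

\begin{document}

\title{The rank function of a positroid and parking.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positroids are the matroids of the points of the totally nonnegative Grassmannian, and each is encoded by a decorated permutation of $[n]$. Mcalmon and Oh \cite{MO} expressed the rank of a union of $s$ cyclic intervals as a minimum over all non-crossing partitions of $[s]$. In this paper, we show that no minimization is needed: the rank of any set is found by parking the arrows of the permutation in one pass, in optimal time $O(n)$. We also determine all partitions that attain the minimum. They form a sublattice of the non-crossing partition lattice, and the same pass finds its smallest and largest elements. Finally, we compute a basis of maximum weight, and the decorated permutation of any minor, in time $O(n\log^2 n)$.
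\end{abstract}

\section{Introduction}

Total positivity is the study of real matrices whose minors are all positive, or all nonnegative. Postnikov \cite{Postnikov} developed its counterpart for the Grassmannian, where the sign condition is placed only on the maximal minors of a full-rank $d\times n$ matrix. The matroids of these matrices are called positroids, and they index the cells of the totally nonnegative Grassmannian. A positroid can have exponentially many bases, yet it is determined by a decorated permutation of $[n]$. It is natural to ask how directly the matroid can be read from this permutation.

The bases of a positroid are cut out by inequalities on cyclic intervals \cite{Oh},\cite{ARW},\cite{LP}, and its connected components form a non-crossing partition \cite{ARW}. Mcalmon and Oh \cite{MO} treated the rank of an arbitrary set $E$. If $E$ consists of $s$ cyclic intervals, then every non-crossing partition of $[s]$ gives an upper bound on its rank, and they proved that at least one of these Catalan many bounds is exact. Their theorem was used to study flats and facets in \cite{MOX},\cite{OX}, and essential sets in \cite{MZ}. Non-crossing trees and matchings also describe the normal fans of generic simple polypositroids \cite{LP}.

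Polynomial time for the rank is within reach of known methods. Oh's rule \cite{OhMinor} deletes or contracts one element in time $O(n)$, so it yields a rank, a basis of maximum weight or a minor in time $O(n^2)$. One can also view the minimum in \cite{MO} as a matching problem on $2s$ points of a circle. Buss and Yianilos \cite{BY} solve such problems with $O(s\log s)$ evaluations of the cost, and here each evaluation is the rank of a cyclic interval.

In this paper, we give a rule with no search in it, and it runs in time $O(n)$. We color $1,\ldots,n$ black or white from left to right, while the arrows of the permutation park on spots of their own color. The rank of $E$ is the number of elements of $E$ that end up black. The same pass finds the connected components of the restriction to $E$ and of the contraction by $E$. We prove that the exact partitions form a sublattice whose two extreme elements are given by these components. This contains the theorem of \cite{MO}, which we do not use. For weighted sets and for minors, we lower the quadratic bounds above to $O(n\log^2 n)$.

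Several of our tools are classical. These are the greedy algorithm \cite{Edmonds}, the parking rule \cite{KW} and the related algorithms for matching intervals to points \cite{Glover},\cite{LiP}. Our extension property is an instance of the fact that tight systems of difference constraints can be solved without backtracking \cite{DMP}. The recursion in Section 5 follows a familiar scheme of contracting and deleting the elements that are already decided, as in \cite{Eppstein}.

The paper is arranged as follows. Section 2 collects what we need about matroids and positroids. Section 3 introduces the parking procedure. Section 4 contains the main result, Theorem~\ref{thm:main}. Section 5 deals with weights and minors. In Section 6 we work through an example and apply the main result to flats.

\section{Background materials}

\subsection{Matroids}

Our reference for matroids is \cite{Oxley}. Let $\M$ be a matroid of rank $d$ on $[n]=\{1,\ldots,n\}$. Loops and coloops are allowed. We write $\M|E$ for the restriction to $E$, $\M/E$ for the contraction by $E$, and $\M^*$ for the dual. We identify a set $B\subseteq[n]$ with the coloring in which $B$ is \newword{black} and the other elements are \newword{white}.

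A basis $B$ \newword{maximizes} a set $A$ if $|B\cap A|=\rk(A)$. It \newword{minimizes} $A$ if it maximizes $A^c$, and in that case we write $\minelts(A)$ for $|B\cap A|$. For $b\in B$ and $e\notin B$, the pair $(b,e)$ is an \newword{exchange} of $B$ if $(B\setminus\{b\})\cup\{e\}$ is a basis.

\begin{lemma}
\label{lem:basic}
Let $B$ be a basis of $\M$.
\begin{enumerate}
\item[(a)] $B$ maximizes $A$ if and only if there is no exchange $(b,e)$ with $b\notin A$ and $e\in A$.
\item[(b)] The sets maximized by $B$ are closed under union and intersection. So are the sets minimized by $B$.
\item[(c)] Suppose that $B$ maximizes $E$. Then $X\subseteq E$ is a basis of $\M|E$ if and only if $X\cup(B\setminus E)$ is a basis of $\M$, and $Y\subseteq E^c$ is a basis of $\M/E$ if and only if $Y\cup(B\cap E)$ is a basis of $\M$.
\item[(d)] Suppose that $B$ maximizes $E$. The connected components of $\M|E$ are those of the graph on $E$ whose edges are the exchanges inside $E$. The same holds for $\M/E$ and the exchanges inside $E^c$.
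\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions in (a) say that $B\cap A$ spans $A$, and (b) follows from (a). Part (c) holds because every basis of $\M|E$ spans $E$. The components of any matroid are the components of the graph of exchanges of any one of its bases \cite{Krogdahl}. Together with (c), this gives (d).
\end{proof}

Given $E$, we say that the elements of $E$ \newword{prefer} black and the others prefer white. Color $1,\ldots,n$ in this order, giving each element its preferred color unless no basis would then agree with the colors chosen so far. The result is a basis, which we denote by $B_E$. The next lemma is a form of the greedy algorithm.

\begin{lemma}
\label{lem:greedy}
The basis $B_E$ maximizes $E$.
\end{lemma}
\begin{proof}
A basis maximizes $E$ exactly when it gives as many elements as possible their preferred color. Among such bases, let $B$ agree with $B_E$ on the longest initial segment. Suppose that they first differ at $e$. Both colors were available at $e$, so $e$ has its preferred color in $B_E$ and not in $B$. By the basis exchange axiom or its dual, there is another element $e'$ where the two bases differ such that switching the colors of $e$ and $e'$ in $B$ gives a basis. Since $e'>e$, the new basis agrees with $B_E$ on $[e]$. It gains one preference and loses at most one, so it still maximizes $E$. This is a contradiction.
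\end{proof}

\subsection{Positroids}

A \newword{positroid} is the matroid of a real matrix of full row rank whose maximal minors are nonnegative. Duals, restrictions and contractions of positroids are positroids. So is a direct sum of positroids placed on the blocks of a non-crossing partition of $[n]$ \cite{ARW}.

In this paper an \newword{interval} $[a,b]$ is an ordinary interval of integers, and $[a,a-1]$ is empty. A \newword{cyclic interval} is an interval in $[n]$ or the complement of one. Let $<_a$ be the order $a,a+1,\ldots,n,1,\ldots,a-1$, and let $I_a$ be the lexicographically first basis for this order. The sequence $(I_1,\ldots,I_n)$ is the \newword{Grassmann necklace}, and we set $I_{n+1}=I_1$.

\begin{theorem}[\cite{Postnikov},\cite{Oh}]
\label{thm:oh}
A $d$-set $B$ is a basis of a positroid of rank $d$ if and only if $|B\cap J|\le|I_a\cap J|$ for every $a$ and every initial segment $J$ of $<_a$.
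\end{theorem}

The necklace is encoded by the \newword{decorated permutation} $\pi$, a permutation whose fixed points are colored \cite{Postnikov}. If $a\notin I_a$, then $I_{a+1}=I_a$ and $a$ is a white fixed point. If $a\in I_a$, then $I_{a+1}=(I_a\setminus\{a\})\cup\{\pi(a)\}$, and $a$ is colored black in case $\pi(a)=a$. Conversely, $I_a$ consists of the black fixed points and the elements $j$ with $j<_a\pi^{-1}(j)$.

\begin{definition}
The \newword{arrow} of $x\in[n]$ is the interval with endpoints $x$ and $\pi(x)$. It is white if $x<\pi(x)$, black if $\pi(x)<x$, and has the color of $x$ if $\pi(x)=x$.
\end{definition}

Each element is the right end of at most one arrow of each color. Our running example is the one from \cite{MO}, namely $\pi=[2,8,6,7,9,4,5,14,13,3,10,11,1,12]$. Its arrows are
\begin{align*}
\text{white: }&[1,2],\ [3,6],\ [4,7],\ [2,8],\ [5,9],\ [9,13],\ [8,14],\\
\text{black: }&[4,6],\ [5,7],\ [3,10],\ [10,11],\ [11,12],\ [1,13],\ [12,14].
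\end{align*}

Given a coloring of $[t]$, a color $c$ and an interval $J\subseteq[t]$, put
\[
\slack_c(J)=\#\{\text{elements of $J$ of color $c$}\}-\#\{\text{arrows of color $c$ contained in $J$}\}.
\]
The coloring is \newword{admissible} if no slack is negative. The interval $J$ is \newword{$c$-full} if $\slack_c(J)=0$. The next lemma restates Theorem~\ref{thm:oh} and the known formulas for the rank of an interval (see \cite{MO},\cite{OX}) in a form that is symmetric in the two colors.

\begin{lemma}
\label{lem:admissible}
The bases of a positroid are the admissible colorings of $[n]$. For every interval $J$ and color $c$, there is a basis for which $J$ is $c$-full. In particular, a basis maximizes $J$ if and only if $J$ is white-full.
\end{lemma}
\begin{proof}
Let $J=[a,b]$. An element of $J$ lies outside $I_a$ exactly when it is the right end of a white arrow contained in $J$. It lies in $I_{b+1}$ exactly when it is the left end of a black arrow contained in $J$. So $J$ is white-full for $I_a$ and black-full for $I_{b+1}$.

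Taking $J=[n]$, we see that there are $d$ black arrows and $n-d$ white ones. Hence an admissible coloring has $d$ black elements. For a $d$-set $B$, the inequality $|B\cap J|\le|I_a\cap J|$ says that $\slack_{\rm white}(J)\ge0$. The inequality $|B\cap J^c|\le|I_{b+1}\cap J^c|$ says that $\slack_{\rm black}(J)\ge0$. These are all the inequalities of Theorem~\ref{thm:oh}.
\end{proof}

We also need one property of the exchanges of a positroid. Place $[n]$ on a circle and draw each exchange as a chord.

\begin{lemma}
\label{lem:cross}
If the exchanges $(b,e)$ and $(b',e')$ of a basis $B$ cross, then $(b,e')$ is also an exchange.
\end{lemma}
\begin{proof}
If not, Theorem~\ref{thm:oh} gives a cyclic interval $J$ that is maximized by $B$ and contains $e'$ but not $b$. By Lemma~\ref{lem:basic}(a), we have $b'\in J$ and $e\notin J$. A cyclic interval cannot contain both ends of one chord and avoid both ends of a chord that crosses it.
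\end{proof}

\section{Interval extension and Parking}

From now on $\M$ is a positroid on $[n]$ with decorated permutation $\pi$. The definition of $B_E$ asks, at each step, whether a partial coloring agrees with some basis. We first show that this can be decided without looking ahead.

Take an admissible coloring of $[e-1]$. We say that the color $c$ is \newword{forced} at $e$ if giving $e$ the other color is not admissible. Giving $e$ the other color cannot create a negative slack for that other color, since at most one arrow of each color ends at $e$. For the same reason,
\begin{equation}
\label{eq:forced}
c\text{ is forced at }e\iff\text{there are an arrow $[x,e]$ of color $c$ and $a\le x$ with $[a,e-1]$ $c$-full.}
\end{equation}

\begin{proposition}[Extension property]
\label{prop:extend}
At most one color is forced at $e$. Hence a coloring of an initial segment agrees with some basis if and only if it is admissible.
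\end{proposition}
\begin{proof}
Let $X\subseteq[e-1]$ be the set of black elements. Suppose that both colors are forced, and let $a$ and $a'$ be given by \eqref{eq:forced} for white and for black respectively. Lemma~\ref{lem:admissible} is symmetric in the colors, so we may assume that $a\le a'$. Choose a basis $B$ for which $J=[a,a'-1]$ is white-full.

The number of white arrows in $[a,e]$ is one more than $|[a,e-1]\setminus X|$. The number of black arrows in $[a',e]$ is one more than $|X\cap[a',e-1]|$. Since $B$ is admissible,
\[
|B\cap[a,e]|\le|X\cap[a,e-1]|,\qquad |B\cap[a',e]|\ge|X\cap[a',e-1]|+1.
\]
Subtracting gives $|B\cap J|<|X\cap J|$. So $X$ has fewer white elements in $J$ than $B$ has, and the white slack of $J$ for $X$ is negative. This is a contradiction.
\end{proof}

To recognize the forced colors, we think of the elements as parking spots and of the arrows as cars.

\begin{definition}
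The \newword{parking procedure} for $E$ does the following for $e=1,\ldots,n$.
\begin{enumerate}
\item If some arrow $[x,e]$ has no vacant spot of its own color in $[x,e-1]$, give $e$ the color of that arrow. Otherwise color $e$ black if $e\in E$ and white if $e\notin E$. The spot $e$ is now vacant.
\item Each arrow $[x,e]$ parks in the leftmost vacant spot of its own color in $[x,e]$.
\end{enumerate}
An arrow with left end $x$ that parks at $y$ is said to \newword{jump} the positions $x+1,\ldots,y$.
\end{definition}

For example, take $E=[1,2]\cup[7,10]\cup\{13\}$. The element $1$ is colored black. The white arrow $[1,2]$ then has no vacant white spot, so $2$ is colored white and the arrow parks there. Next $3,4,5$ are colored white, and the black arrow $[4,6]$ makes $6$ black. We finish this example in Section 6.

\begin{lemma}
\label{lem:parking}
Suppose that steps $1,\ldots,t$ have been carried out. Let $v_c$ be the last vacant spot of color $c$, or $0$ if there is none.
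\begin{enumerate}
\item[(a)] The coloring of $[t]$ is admissible. The interval $[a,t]$ is $c$-full if and only if $a>v_c$ and no arrow of color $c$ has jumped $a$.
\item[(b)] The longest $c$-full interval ending at $t$ is $[v_c+1,t]$.
\item[(c)] An arrow $[x,t+1]$ of color $c$ has no vacant spot of color $c$ in $[x,t]$ if and only if $c$ is forced at $t+1$.
\end{enumerate}
Consequently the procedure is well defined, and it outputs $B_E$.
\end{lemma}
\begin{proof}
Every arrow contained in $[t]$ occupies a spot of its own color inside itself, and these spots are distinct. So the coloring is admissible. A spot of color $c$ in $[a,t]$ is vacant, or holds an arrow contained in $[a,t]$, or holds an arrow that jumped $a$. Therefore $\slack_c([a,t])$ is the number of vacant spots of color $c$ in $[a,t]$ plus the number of arrows of color $c$ that jumped $a$. This proves (a).

An arrow of color $c$ that jumped $v_c+1$ would have passed the vacant spot $v_c$, which the rule forbids. This proves (b). By (b) and \eqref{eq:forced}, the color $c$ is forced at $t+1$ exactly when an arrow $[x,t+1]$ of color $c$ has $x>v_c$. This proves (c).

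By Proposition~\ref{prop:extend}, the first rule of step $t+1$ never asks for two colors at once. After it is applied, every arrow ending at $t+1$ has a spot available. The same proposition shows that the choices made are those defining $B_E$.
\end{proof}

The procedure also reveals exchanges. Suppose that $c$ is forced at $e$ by the arrow $[x,e]$. Let $a(e)$ be the largest $a\le x$ that no arrow of color $c$ has jumped before step $e$. An element $b<e$ is \newword{exposed} at $e$ if no interval in $[e-1]$ that is full for the color of $b$ contains $b$.

\begin{lemma}
\label{lem:circuit}
Suppose that a color is forced at $e$, and let $b$ have the other color in $B_E$. Switching the colors of $b$ and $e$ gives a basis if and only if $a(e)\le b<e$ and $b$ is exposed at $e$.
\end{lemma}
\begin{proof}
By symmetry, assume that $e$ is white, with white arrow $[x,e]$. By Lemma~\ref{lem:admissible}, the switch gives a basis exactly when the following two conditions hold:
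\begin{enumerate}
\item[(i)] every white-full interval containing $e$ contains $b$;
\item[(ii)] every black-full interval containing $b$ contains $e$.
\end{enumerate}
Since $e$ is white, $[a,e]$ is white-full if and only if $a\le x$ and $[a,e-1]$ is white-full. Let $v$ be the last vacant white spot before step $e$. Then $v+1\le x$ and $v+1$ has not been jumped, so $a(e)>v$. Lemma~\ref{lem:parking}(a) now shows that $[a(e),e]$ is the shortest white-full interval ending at $e$.

By Lemma~\ref{lem:basic}(b), any white-full interval containing $e$ meets $[a(e),e]$ in a white-full interval ending at $e$. It therefore contains $[a(e),e]$. So (i) is equivalent to $a(e)\le b<e$. For $b<e$, condition (ii) says that $b$ is exposed at $e$.
\end{proof}

\section{Rank of arbitrary sets}

We recall the bounds of \cite{MO}. Cut the circle into consecutive cyclic intervals $E_1,G_1,\ldots,E_s,G_s$, where $s\le n$ and $E=E_1\cup\cdots\cup E_s$. We allow some of these pieces to be empty.

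A partition of $[s]$ is \newword{non-crossing} if there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another. These partitions form a lattice $\NC(s)$, in which finer partitions are smaller and the meet is the common refinement.

For a nonempty $T\subseteq[s]$, put $E_T=\bigcup_{i\in T}E_i$. If $j$ is the element of $T$ that cyclically follows $i\in T$, we call $G_i\cup E_{i+1}\cup\cdots\cup G_{j-1}$ a \newword{gap} of $T$. The gaps of $T$ partition the complement of $E_T$. The gaps of a partition are the gaps of its blocks.

\begin{definition}
For $\Pi\in\NC(s)$, let
\[
\nbd(E,\Pi)=\sum_{T\in\Pi}\Big(d-\sum_{J\text{ gap of }T}\minelts(J)\Big).
\]
We call $\Pi$ \newword{tight} if $\nbd(E,\Pi)=\rk(E)$.
\end{definition}

The theorem of \cite{MO} states that a tight partition exists.

The \newword{Kreweras complement} $K(\Pi)$ is the coarsest partition of the pieces $G_1,\ldots,G_s$ that is non-crossing together with $\Pi$. The map $K$ is an order-reversing bijection of $\NC(s)$ \cite{Kreweras}. The index $j$ follows $i$ in a block of $\Pi$ exactly when $i$ follows $j-1$ in a block of $K(\Pi)$. Hence the gaps of $K(\Pi)$, defined with the roles of the $E_i$ and the $G_i$ reversed, are the complements of the gaps of $\Pi$.

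Let $\Pi_E$ be the finest partition of $[s]$ such that each connected component of $\M|E$ lies in $E_T$ for some block $T$. Define $\Sigma_E$ in the same way from the components of $\M/E$ and the pieces $G_i$.

We measure time on a random access machine with words of $O(\log n)$ bits. We use the following case of the theorem of Gabow and Tarjan \cite{GT}: a subset of $\{0,\ldots,n+1\}$ can be maintained under deletions and $q$ predecessor or successor queries in total time $O(n+q)$.

\begin{theorem}
\label{thm:main}
Let $\M$ be a positroid on $[n]$ with decorated permutation $\pi$, and let $E=E_1\cup\cdots\cup E_s$ be as above.
\begin{enumerate}
\item The rank of $E$ is the number of elements of $E$ that the parking procedure colors black.
\item A non-crossing partition is tight if and only if $B_E$ minimizes each of its gaps. The partitions $\Pi_E$ and $\Sigma_E$ are non-crossing. The tight partitions form a sublattice of $\NC(s)$ with smallest element $\Pi_E$ and largest element $K^{-1}(\Sigma_E)$.
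\item The rank of $E$, the basis $B_E$, the connected components of $\M|E$ and $\M/E$, and the smallest and largest tight partitions can all be computed from $\pi$ in time $O(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemmas~\ref{lem:greedy} and~\ref{lem:parking}. For part (2) we use only that $B=B_E$ maximizes $E$.

\emph{The criterion.} Each block $T$ satisfies $|B\cap E_T|=d-\sum_J|B\cap J|$, where $J$ runs over the gaps of $T$. Summing over the blocks gives
\[
\nbd(E,\Pi)-\rk(E)=\sum_{J\text{ gap of }\Pi}\big(|B\cap J|-\minelts(J)\big).
\]
Every term is nonnegative, so $\Pi$ is tight exactly when $B$ minimizes all its gaps.

\emph{The smallest element.} Let $\Gamma$ be the graph on $[s]$ that joins $i$ and $j$ when some exchange has one end in $E_i$ and the other in $E_j$. By Lemma~\ref{lem:basic}(d), the blocks of $\Pi_E$ are the components of $\Gamma$.

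Suppose that $i<j<k<l$, with $i,k$ in one block and $j,l$ in another. A path from $j$ to $l$ has an edge that separates $i$ from $k$, and a path from $i$ to $k$ has an edge crossing that one. So we have two crossing exchanges, and Lemma~\ref{lem:cross} gives an edge between the two blocks. This is impossible, so $\Pi_E$ is non-crossing.

Let $T$ be a block of $\Pi_E$. If $(b,e)$ is an exchange with $e\in E_T$, then $b\in E$ by Lemma~\ref{lem:basic}(a), and hence $b\in E_T$. Now suppose that $B$ does not minimize some gap $J$ of $T$. Then there is an exchange $(b,e)$ with $b\in J$ and $e\notin J$. Since $b\notin E_T$, we have $e\notin E_T$, so $e$ lies in a different gap of $T$. These two gaps split $T$ into two nonempty parts, and some edge of $\Gamma$ joins the parts. This edge comes from an exchange $(b',e')$ inside $E_T$ that crosses $(b,e)$. By Lemma~\ref{lem:cross}, $(b,e')$ is an exchange with $e'\in E_T$ and $b\notin E_T$, a contradiction. Hence $\Pi_E$ is tight.

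If $\Pi$ is any tight partition and $T$ is one of its blocks, then $B$ minimizes the union of the gaps of $T$, by Lemma~\ref{lem:basic}(b). So $B$ maximizes $E_T$. By Lemma~\ref{lem:basic}(a), no edge of $\Gamma$ joins two blocks of $\Pi$. Thus $\Pi_E$ refines $\Pi$.

\emph{Meets.} Let $\Pi$ and $\Pi'$ be tight, and let $J$ be a gap of a block $T\cap T'$ of their meet. Each piece making up $J$ belongs to a gap of $T$ or to a gap of $T'$. That gap includes no piece $E_k$ with $k\in T\cap T'$, so it lies within $J$. Hence $J$ is a union of sets minimized by $B$, and $B$ minimizes $J$. The meet is therefore tight.

\emph{Joins and the largest element.} Apply what we have proved to the positroid $\M^*$, the set $E^c=G_1\cup\cdots\cup G_s$ and the basis $B^c$, which maximizes $E^c$. The basis $B$ minimizes $J$ in $\M$ if and only if $B^c$ minimizes $J^c$ in $\M^*$. So $\Pi$ is tight for $E$ in $\M$ if and only if $K(\Pi)$ is tight for $E^c$ in $\M^*$. The matroid $\M^*|E^c$ is dual to $\M/E$, so it has the same components. Thus the tight partitions for $E^c$ are closed under meets, and the smallest is $\Sigma_E$. Since $K$ reverses the order, part (2) follows.

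\emph{Running time.} For each color $c$ we maintain two sets, with $0$ and $n+1$ added as sentinels. The first consists of the vacant spots of color $c$ and the positions not yet colored. The second consists of the positions not yet jumped by an arrow of color $c$. Both sets only lose elements. The test in the first rule, a parking spot, the number $v_c$ and the number $a(e)$ each take one query. Recording a jump takes one query for each position deleted, plus one more. By \cite{GT}, all this takes time $O(n)$, and it gives $B_E$ and $\rk(E)$.

To find the components of $\M|E$, we keep a stack. After step $t$, push $t$ if it is black, and then pop every element larger than $v_{\rm black}$. By Lemma~\ref{lem:parking}(b), the stack now lists the black elements exposed at $t+1$, in increasing order.

A white element $e\in E$ is always forced. By Lemma~\ref{lem:circuit}, its exchanges are with the elements that are on the stack before step $e$ and are at least $a(e)$. These form a top segment of the stack, and they lie in $E$ by Lemma~\ref{lem:basic}(a). If the segment is nonempty, we link $e$ to its top element and link its consecutive elements to each other. By Lemma~\ref{lem:basic}(d), the graph of links has the same components as $\M|E$.

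The element directly beneath a given element of the stack never changes. So we keep a second stack, holding those elements of the first that are not yet linked to the element beneath them. The links needed at step $e$ are found at the top of this second stack, and each is made only once. There are $O(n)$ links in all, and a graph search finds the components.

The same argument with the colors reversed gives the components of $\M/E$. From the components we obtain $\Pi_E$ and $\Sigma_E$ by another graph search. Finally, $K^{-1}(\Sigma_E)$ is read off in time $O(s)$ from the description of $K$ given above.
\end{proof}

\begin{remark}
The time $O(n)$ is optimal when the input is read one entry at a time. If $\pi$ is the identity, then the rank of $[n]$ depends on the color of every fixed point.
\end{remark}

\begin{remark}
Oh and Xiang \cite{OX} deduced from \cite{MO} that the partition with one block is tight when $\M|E$ is connected. This is a special case of the statement about $\Pi_E$.
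\end{remark}

Theorem~\ref{thm:main} does not shorten the list of bounds in \cite{MO}, and in fact no shorter list would do.

\begin{corollary}
For every $\Pi\in\NC(s)$, there are a positroid on $[2s]$ and a set $E$ for which $\Pi$ is the only tight partition.
\end{corollary}
\begin{proof}
Let $E_i=\{2i-1\}$ and $G_i=\{2i\}$. The blocks of $\Pi$ and $K(\Pi)$ together form a non-crossing partition of $[2s]$. Place a uniform matroid of rank one on each block and take the direct sum, which is a positroid. Then $\Pi_E=\Pi$ and $\Sigma_E=K(\Pi)$, so the smallest and the largest tight partition both equal $\Pi$.
\end{proof}

\section{Weighted sets and minors}

The rank of $E$ is the largest weight of a basis when the weights are $1$ on $E$ and $0$ elsewhere. To handle general weights we pass to minors recursively, and for this we need a description more flexible than a permutation.

\begin{definition}
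A \newword{system} on an ordered set $S$ of size $m$ is a list of $m$ intervals of $S$, each black or white. We again call them arrows. A coloring of $S$ is admissible if the arrows can be assigned distinct spots, each arrow receiving a spot inside itself and of its own color. The system \newword{presents} a matroid $\N$ if the admissible colorings are the bases of $\N$.
\end{definition}

By Hall's theorem, a family of intervals can be assigned distinct spots from a given set if and only if every interval $J$ contains at least as many of those spots as members of the family. So the two meanings of admissible agree, and the arrows of $\pi$ present $\M$. The extension property can fail for a general system, so the next lemma looks ahead. Below we use segment trees, which support adding a constant on a range, finding the minimum on a range and finding the last negative entry, each in time $O(\log m)$.

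\begin{lemma}
\label{lem:solve}
Given a system that presents $\N$ and a set $E\subseteq S$, the basis $B_E$ of $\N$ can be found in time $O(m\log m)$.
\end{lemma}
\begin{proof}
Take $S=[m]$. At step $e$ we color $e$ and assign an arrow to it. We maintain the following property: a coloring of $[e,m]$ completes the earlier choices to a basis if and only if the unassigned arrows can be placed in $[e,m]$ according to that coloring.

Suppose that $e$ is to have color $c$. Among the unassigned arrows of color $c$ that contain $e$, let $\alpha$ have the smallest right end. If a placement gives $e$ to another arrow, then that arrow can trade spots with $\alpha$. So assigning $\alpha$ to $e$ preserves the property.

Hence $c$ is available at $e$ exactly when $\alpha$ exists and the other unassigned arrows can be placed in $[e+1,m]$, with colors ignored. Hall's condition holds for intervals that start after $e+1$, because the arrows inside them are as in the original system. It remains to check that, for every $q\ge e$, at most $q-e$ of these other arrows have right end at most $q$.

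Store the numbers $q-\#\{\text{unassigned arrows with right end at most }q\}$ in a segment tree. Store the unassigned arrows with left end at most $e$ in two heaps, one for each color. Each step then takes $O(1)$ operations, apart from $m$ heap insertions in total.
\end{proof}

Let $B$ be a basis of $\N$ and let $Z\subseteq S$. The sets $X\subseteq S\setminus Z$ for which $X\cup(B\cap Z)$ is a basis are the bases of a minor of $\N$. We say that this minor is obtained by \newword{freezing} $Z$ as in $B$.

\begin{lemma}
\label{lem:freeze}
Given a system that presents $\N$, a basis $B$ and a set $Z$, a system that presents the minor obtained by freezing $Z$ can be found in time $O(m\log m)$.
\end{lemma}
\begin{proof}
We treat each color separately. Fix a color, consider only the arrows of that color, and let $F$ be the set of elements of $Z$ with that color in $B$. Call a set of arrows independent if its members can be assigned distinct spots of $F$. This defines a transversal matroid on the arrows.

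Process the arrows in increasing order of their right ends, maintaining an independent set $L$. When we reach $[x,t]$, we add it to $L$. If $L$ is no longer independent, then some interval $[a,t]$ contains more arrows of $L$ than elements of $F$, and the excess is one. Take the largest such $a$. By maximality, some arrow of $L$ has left end $a$. Discard that arrow from $L$, and \emph{output} the interval $[a,t]$.

After the discard, Hall's condition holds again. Moreover, $L$ has exactly $|F\cap[a,t]|$ arrows inside $[a,t]$, so these span the discarded arrow. By induction, for every $p$, the arrows of $L$ with left end at least $p$ form a basis of the processed arrows with left end at least $p$.

Let $J=[p,q]$, and let $\out(J)$ be the number of outputs contained in $J$. Consider the moment when the arrows with right end at most $q$ have been processed. The outputs contained in $J$ correspond to the arrows discarded so far that have left end at least $p$. Therefore
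\begin{equation}
\label{eq:out}
\out(J)=\#\{\text{arrows in }J\}-\big(\text{the largest number of them that can be placed in }F\big).
\end{equation}

Let $Y\subseteq S\setminus Z$. If the arrows can be placed in $Y\cup F$, then \eqref{eq:out} gives $|Y\cap J|\ge\out(J)$ for all $J$. Conversely, these inequalities and \eqref{eq:out} give $|(Y\cup F)\cap J|\ge\#\{\text{arrows in }J\}$ for all $J$. By Hall's theorem, the arrows can be placed in $Y\cup F$ if and only if the outputs can be placed in $Y$.

As new arrows we take the sets $[a,t]\setminus Z$, where $[a,t]$ runs over the outputs of both colors. A placement for $B$ fills every spot, so \eqref{eq:out} with $J=S$ shows that there are $m-|Z|$ of them. They form the required system. To find $a$ at each step, store the numbers $|F\cap[a,t]|-\#\{\text{arrows of $L$ with left end at least }a\}$ in a segment tree. This takes $O(m)$ operations in total.
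\end{proof}

\begin{theorem}
\label{thm:weighted}
From the decorated permutation of a positroid $\M$ on $[n]$, each of the following can be computed in time $O(n\log^2n)$:
\begin{enumerate}
\item a basis of maximum weight, for any given real weights on $[n]$;
\item the decorated permutations of $\M|E$ and $\M/E$, for any given set $E$, and hence that of any given minor.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that a system of size $m$ presents $\N$, and let $A$ be a subset of its ground set. By Lemmas~\ref{lem:greedy} and~\ref{lem:basic}(c), freezing the complement of $A$ as in $B_A$ gives $\N|A$, and freezing $A$ gives $\N/A$. So Lemmas~\ref{lem:solve} and~\ref{lem:freeze} produce systems for both in time $O(m\log m)$. We call this \emph{splitting} at $A$. If $A$ is an initial segment of some total order, then the lexicographically first basis of $\N$ for that order is the union of those of $\N|A$ and $\N/A$.

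For (1), sort the elements by decreasing weight. The lexicographically first basis for this order has maximum weight \cite{Edmonds}. Split at the heavier half and recurse on both halves. In a system of size one, the element takes the color of the arrow. There are $O(\log n)$ levels, and each takes time $O(n\log n)$.

For (2), split at $E$, and let $\N$ be one of the two resulting positroids. Relabel its ground set as $[m]$, and let $I_1,\ldots,I_{m+1}$ be its Grassmann necklace.

Note first that for any matroid presented by a system of size $m'$, the lexicographically first basis for a cyclic shift of the order can be found in time $O(m'\log m')$. Indeed, a shifted order consists of two increasing runs. We split at the first run, and apply Lemma~\ref{lem:solve} to each part with every element preferring black.

For $1\le a<a'\le m+1$, put
\[
A(a,a')=[a,a'-1]\cup(I_{a'}\setminus I_a).
\]
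Only elements of $[a,a'-1]$ can leave as we pass along the necklace from $I_a$ to $I_{a'}$. So $|A(a,a')|\le2(a'-a)$, and the bases $I_a,\ldots,I_{a'}$ all agree outside $A(a,a')$. Let $\N(a,a')$ be obtained by freezing the complement of $A(a,a')$ as in these bases. For $a\le k\le a'$, the set $I_k\cap A(a,a')$ is the lexicographically first basis of $\N(a,a')$ for $<_k$.

We recurse on pairs $(a,a')$, starting with $(1,m+1)$. A call receives a system for $\N(a,a')$, together with the intersections of $I_a$ and $I_{a'}$ with $A(a,a')$. If $a'=a+1$, these two sets determine the image of $a$ under the decorated permutation, and its color if it is fixed. Otherwise let $k=\lfloor(a+a')/2\rfloor$ and compute $I_k\cap A(a,a')$. This determines $A(a,k)$ and $A(k,a')$, which are subsets of $A(a,a')$. Lemma~\ref{lem:freeze} gives systems for $\N(a,k)$ and $\N(k,a')$, and we recurse on both.

The systems on one level have total size at most $2m$. So again each of the $O(\log n)$ levels takes time $O(n\log n)$.
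\end{proof}

\section{Application}

We return to the running example, with $E_1=[1,2]$, $E_2=[7,10]$ and $E_3=\{13\}$. The table shows the whole parking procedure. A star marks a forced color, and the last two rows give the spots taken by the arrows ending at $e$.
\[
\begin{array}{l|cccccccccccccc}
e&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
e\in E&\checkmark&\checkmark&&&&&\checkmark&\checkmark&\checkmark&\checkmark&&&\checkmark&\\
\text{color}&\bullet&\circ^*&\circ&\circ&\circ&\bullet^*&\bullet^*&\bullet&\circ^*&\bullet&\circ&\bullet^*&\bullet&\circ^*\\
\text{white arrow}&&2&&&&3&4&5&9&&&&11&14\\
\text{black arrow}&&&&&&6&7&&&8&10&12&1&13
\end{array}
\]
We read off the following.
\begin{itemize}
\item We have $B_E=\{1,6,7,8,10,12,13\}$, so $\rk(E)=5$.
\item The white elements of $E$ are $2$ and $9$, with $a(2)=a(9)=1$. The black elements exposed at $9$ are $1$ and $8$. So the components of $\M|E$ are $\{1,2,8,9\}$, $\{7\}$, $\{10\}$ and $\{13\}$.
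\item The black elements outside $E$ are $6$ and $12$, with $a(6)=4$ and $a(12)=11$. The components of $\M/E$ are $\{3\}$, $\{4,5,6\}$, $\{11,12\}$ and $\{14\}$.
\item The smallest tight partition is $\{\{1,2\},\{3\}\}$. All blocks of $\Sigma_E$ are singletons, so the largest is $\{\{1,2,3\}\}$.
\end{itemize}
These are exactly the two partitions that give the value $5$ when all five bounds are evaluated in \cite{MO}.

Flats were studied through the decorated permutation in \cite{MOX},\cite{OX}. The criterion of \cite{OX} applies to cyclic intervals and to sets $E$ for which $\M|E$ is connected. Theorem~\ref{thm:main} handles every set.

\begin{corollary}
The closure of $E$ consists of $E$ and the white elements $w\notin E$ for which there is no black element $e\notin E$ with $a(e)\le w<e$ and $w$ exposed at $e$. It can be computed in time $O(n)$. In the same time one can decide whether $E$ is a flat, a circuit, or a flat with $\M|E$ connected.
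\end{corollary}
\begin{proof}
An element outside $E$ lies in the closure exactly when it is a loop of $\M/E$. This means that it is white in $B_E$ and belongs to no exchange inside $E^c$, that is, it is white and forms a component of $\M/E$ by itself. Every black element outside $E$ is forced, so Lemma~\ref{lem:circuit} gives the stated description. The set $E$ is a circuit exactly when $\M|E$ is connected and $\rk(E)=|E|-1$. The running times follow from Theorem~\ref{thm:main}.
\end{proof}

In the example, the closure of $E$ is $E\cup\{3,14\}$.

\end{document}
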